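\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Map}{\operatorname{Map}_0}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ass}{\mathrm{Ass}}

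\title{Convolution algebras and the reconstruction of a space from one mapping space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The space of null-homotopic maps from a finite complex $K$ to a simply connected finite complex $Y$ is rationally modeled by a convolution Lie algebra. We prove that this construction loses no information about $K$, up to extension of scalars, exactly when $Y$ is rationally hyperbolic. In particular, two nilpotent finite complexes are rationally equivalent if, and only if, their spaces of null-homotopic maps to $S^2\vee S^2$ are. The proof splits the Harrison complex of the source, up to any given arity, off the deformation complex of the convolution algebra. The splitting comes from tensors in a free Lie algebra which obey the relations of triangular matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
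\tableofcontents

\section{Introduction}

Let $C$ be a cocommutative coalgebra and let $L$ be a Lie algebra, both differential graded. The linear maps from $C$ to $L$ form the \emph{convolution algebra} $\hom(C,L)$. If $C$ models a finite connected complex $K$ and $L$ models a simply connected space $Y$, then $\hom(C,L)$ models the space $\Map(K,Y)$ of unbased null-homotopic maps from $K$ to $Y$.

\medskip

Models for mapping spaces go back to \cite{Hae82,BS97}, and were put in this form in \cite{BFM09,Ber15}. Convolution algebras yield complete rational invariants of \emph{maps} \cite{Wie16}. Their functoriality with respect to $\infty$-morphisms was worked out in \cite{RN18,RNW17,RNW18}: in particular, an $\infty$-quasi-isomorphism of coalgebras induces one of convolution algebras. The present article is about the converse. Is a convolution algebra a complete invariant of the \emph{space} $K$?

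\medskip

Some hypothesis is needed. If $Y$ is a rational Eilenberg--Mac Lane space, then $\Map(K,Y)$ only remembers some Betti numbers of $K$. Moreover, the Yoneda lemma does not apply, since $Y$ is fixed and an equivalence $\Map(K,Y)\simeq\Map(K',Y)$ need not be natural in any way.

\medskip

Our first main result answers the question for every simply connected finite complex $Y$. The space $\Map(K,Y)$ determines the complex homotopy type of $K$, for all $K$, if and only if $Y$ is rationally hyperbolic, meaning that $\pi_*(Y)\otimes\Q$ is infinite dimensional. One does not need to know $Y$, and any highly connected cover of the mapping space suffices. When $Y$ is a wedge of at least two spheres, no extension of scalars is required. For instance, for nilpotent finite complexes $K$ and $K'$,
\[
\Map(K,S^2\vee S^2)\simeq_\Q\Map(K',S^2\vee S^2)\quad\Longleftrightarrow\quad K\simeq_\Q K'\ .
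\]

\medskip

The second main result is the deformation theoretical reason for the first. Every deformation of $C$ deforms $\hom(C,L)$, and we prove that the resulting map of deformation complexes has a retraction up to any given arity. The idea of deducing rigidity from such a retraction is due to Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW24}, whose work is the closest to ours. They show that a commutative dg algebra is determined by its underlying associative dg algebra, with a retraction supplied by the Poincar\'e--Birkhoff--Witt theorem.

\medskip

In our setting the difficulty is to find the retraction. Associative operations are classically read off from Lie theoretic ones by means of triangular matrices, as in Dwyer's description of Massey products \cite{Dwy75}. However, the Lie algebra $L$ may be free, and then it does not contain large algebras of triangular matrices. We show that a free Lie algebra nevertheless contains \emph{tensors} satisfying the relations of matrix units, and this is enough for multilinear purposes. The statement is close in spirit to the theory of functional identities \cite{BCM07}. To transport these tensors to $L$, we prove that the homotopy Lie algebra of a hyperbolic finite complex satisfies no polynomial identity.

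\medskip

Section~\ref{s:recollections} recalls the Lie algebras and the deformation complexes that we need. Section~\ref{s:main} states the main results, Theorems~\ref{t:main} and~\ref{t:retraction}, and derives the topological consequences. The longer proofs are deferred to Section~\ref{s:proofs}. Appendix~\ref{s:example} shows that the extension of scalars cannot be avoided for a general $Y$.

\subsection*{Notations and conventions}

The ground field $\K$ has characteristic $0$. We grade homologically, so that cohomological degree $i$ means degree $-i$. The suspension is denoted by $s$, and $\pm$ stands for a sign, usually a Koszul sign. For homotopy algebras and $\infty$-morphisms we follow \cite{LV12}.

\medskip

A unital commutative dg algebra $A=\K\oplus A^1\oplus A^2\oplus\cdots$ is called \emph{finite} if its total cohomology is finite dimensional. The letters $L,L'$ denote dg Lie algebras, and $\fl$ a graded Lie algebra, all concentrated in positive degrees and of finite type. We denote by $\tau_NV$ the subcomplex of $V$ spanned by the cycles of degree $N$ and all elements of higher degree.

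\medskip

We write a tensor as $u_1\otimes\cdots\otimes u_d$ even when it is a sum of pure tensors, as in Sweedler's notation. An equation such as $[u_i,u_j]=0$ then means that bracketing these two factors, and keeping the others, gives the zero tensor. It can therefore be used inside any expression which is linear in every factor.

\section{Convolution algebras and their deformation complexes}\label{s:recollections}

\subsection{Models for mapping spaces}

It is convenient to dualize the coalgebra and to write convolution algebras as $A\otimes L$. Suppose that $A$ is a model for a finite connected complex $K$, and that $L$ is a Lie model for a simply connected space $Y$ of finite type. Then $\tau_N(A\otimes L)$ is a Lie model for the $N$-connected cover of $\Map(K,Y)$, for every $N\ge0$; see \cite{BFM09,Ber15}.

\subsection{Lie algebras of finite depth}

The \emph{depth} of $\fl$ is the least $n$ such that $\Ext^n_{U\fl}(\K,U\fl)\neq0$. It is invariant under extension of scalars. The \emph{radical} of $\fl$ is the sum of its solvable ideals. We use the following results.
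\begin{enumerate}
\item[(D1)] If $Y$ is a simply connected finite complex, then $\pi_*(\Omega Y)\otimes\Q$ has finite depth \cite{FHJLT88}.
\item[(D2)] If $\fl$ has finite depth $n$, then its ideals have depth at most $n$, and its radical is finite dimensional; see \cite{FHJLT88} and \cite[Sect.~36]{FHT01}.
\item[(D3)] If $\fl$ has finite depth and is not solvable, then the numbers $\dim\fl_i$ are unbounded \cite{FHT03}.
\end{enumerate}

\begin{lemma}\label{l:tails}
If $\fl$ has finite depth, then $\fl_{\ge N}$ has no non-zero solvable ideal for large $N$.
\end{lemma}

\begin{proof}
Such an ideal is finite dimensional by (D2), so it commutes with $\fl_{\ge M}$ for some $M$. The centralizer of $\fl_{\ge M}$ is an ideal of $\fl$ which is abelian in degrees $\ge M$, hence solvable. It is thus enough to take $N$ above the top degree of the radical.
\end{proof}

An \emph{identity} of $\fl$ is an element of $\Lie(k)$, for some $k$, which acts as zero on $\fl^{\otimes k}$.

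\begin{proposition}\label{p:identities}
An infinite dimensional Lie algebra $\fl$ of finite depth has no non-zero identity.
\end{proposition}

This is proven in Section~\ref{ss:identities}.

\subsection{Deformation complexes}\label{ss:complexes}

Let $H=H^0\oplus\cdots\oplus H^h$ be a finite dimensional graded vector space. The Hochschild cochains
\[
\fc=\prod_{k\ge1}\hom\big((sH)^{\otimes k},sH\big)
\]
form a graded Lie algebra. The cochains vanishing on shuffles form the Harrison subalgebra $\hh\subset\fc$. A minimal $C_\infty$-structure on $H$ is an element $m=m_2+m_3+\cdots$ of $\hh$, of degree $-1$, with $[m,m]=0$. An \emph{isotopy} is the exponential of an element of $\hh$ of degree $0$ without term of arity $1$.

\begin{lemma}[{\cite{Bar68,CPRW24}}]\label{l:barr}
There is a retraction of $\hh$-modules $\pi:\fc\to\hh$ preserving degree and arity.
\end{lemma}

\begin{proof}
Dually, $\fc$ and $\hh$ consist of derivations of the completed free associative and free Lie algebras on $W=(sH)^\vee$. Restrict a derivation to $W$ and compose it with the Poincar\'e--Birkhoff--Witt projection onto the free Lie algebra. This projection commutes with all derivations of the free Lie algebra, including the inner ones, which gives the $\hh$-linearity.
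\end{proof}

For $\delta\in\hh$, $a_i\in sH$ and $x_i\in L$, put
\begin{equation}\label{e:deltaL}
\delta_L(a_1\otimes x_1,\ldots,a_k\otimes x_k)=\sum_{\sigma\in\mathbb S_k}\pm\,\delta(a_{\sigma(1)},\ldots,a_{\sigma(k)})\otimes x_{\sigma(1)}\cdots x_{\sigma(k)}\ .
\end{equation}
The products are taken in $UL$. Since $\delta$ vanishes on shuffles, the sum is a Lie polynomial in the $x_i$. Fix $N\ge1$ and set
\[
V=\tau_N(H\otimes L)\ ,\qquad\g=\prod_{k\ge1}\hom\big(\Sym^k(sV),sV\big)\ .
\]
Thus $\g$ is the Lie algebra of coderivations of $\Sym^{\ge1}(sV)$. We write $\partial\in\g$ for the differential induced by that of $L$. We only use $\delta_L$ when $\delta$ has degree $0$, or has degree $-1$ and no term of arity $1$. In these cases $\delta_L$ restricts to an element of $\g$ commuting with $\partial$, and $\delta\mapsto\delta_L$ respects brackets.

\medskip

In particular, a minimal $C_\infty$-structure $m$ gives an $L_\infty$-structure $\partial+m_L$ on $V$. If $(H,m)$ is a minimal model of $A$, then formula \eqref{e:deltaL} turns the $\infty$-quasi-isomorphism $H\rightsquigarrow A$ into an $\infty$-quasi-isomorphism
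\begin{equation}\label{e:transfer}
(V,\partial+m_L)\rightsquigarrow\tau_N(A\otimes L)
\end{equation}
which is the identity in homology. This is the functoriality of \cite[Prop.~4.4]{RN18} and \cite[Thm.~5.1]{RNW17}.

\section{Reconstruction from a convolution algebra}\label{s:main}

\subsection{Statement of the main theorem}

\begin{definition}
The Lie algebra $\fl$ is \emph{irreducible} if, for infinitely many $M$, the Lie algebra $\fl_{\ge M}\otimes\overline\K$ is not the direct sum of two non-zero ideals.
\end{definition}

Free graded Lie algebras are irreducible, because their subalgebras are free.

\begin{theorem}\label{t:main}
Let $A,A'$ be finite commutative dg algebras. Let $L,L'$ be dg Lie algebras whose homologies have finite depth, with $H_*(L)$ infinite dimensional. Assume that $\K$ is algebraically closed, or that $H_*(L)$ is irreducible. If
\[
\tau_N(A\otimes L)\simeq\tau_N(A'\otimes L')
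\]
as dg Lie algebras for some $N\ge1$, then $A\simeq A'$ as commutative dg algebras.
\end{theorem}

The proof is given in Section~\ref{ss:main}.

\subsection{Consequences for mapping spaces}

Two connected complexes have the same \emph{$\K$-homotopy type} if their algebras of polynomial forms with coefficients in $\K$ are quasi-isomorphic. For nilpotent finite complexes and $\K=\Q$, this is rational homotopy equivalence.

\begin{corollary}\label{c:spaces}
Let $K,K'$ be finite connected complexes, and let $Y,Y'$ be simply connected finite complexes with $Y$ rationally hyperbolic. Suppose that $\Map(K,Y)$ and $\Map(K',Y')$, or merely their $N$-connected covers for some $N$, are rationally equivalent.
\begin{enumerate}
\item The complexes $K$ and $K'$ have the same $\CC$-homotopy type.
\item If $\pi_*(\Omega Y)\otimes\Q$ is irreducible, for instance if $Y$ is a wedge of at least two spheres, then they have the same $\Q$-homotopy type.
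\end{enumerate}
\end{corollary}

\begin{proof}
By (D1), Theorem~\ref{t:main} applies to the models of the connected covers, over $\CC$ and over $\Q$ respectively.
\end{proof}

This property characterizes hyperbolic spaces.

\begin{corollary}
A simply connected finite complex $Y$ is rationally hyperbolic if, and only if, the $\CC$-homotopy type of every finite connected complex $K$ is determined by the rational homotopy type of $\Map(K,Y)$.
\end{corollary}

\begin{proof}
One direction is Corollary~\ref{c:spaces}. If $\pi_*(Y)\otimes\Q$ is finite dimensional, then the evaluation map $\Map(S^n,Y)\to Y=\Map(*,Y)$ is a rational equivalence for large $n$.
\end{proof}

If $K$ is formal and $Y$ is coformal, the model shows at once that $\Map(K,Y)$ is coformal. We obtain a converse.

\begin{corollary}
Let $K$ be a finite connected complex and let $Y$ be a rationally hyperbolic simply connected finite complex. If some connected cover of $\Map(K,Y)$ is coformal, then $K$ is formal.
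\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} over $\CC$ with $A'=H^*(A)$ and $L'=H_*(L)$. Formality descends from $\CC$ to $\Q$ by \cite{HS79}.
\end{proof}

\subsection{A retraction of deformation complexes}

We keep the notation of Section~\ref{ss:complexes}, and we filter $H\otimes H_*(L)$ by the subspaces $H^{\ge i}\otimes H_*(L)$.

\begin{theorem}\label{t:retraction}
Let $J\subset H_{>N+h}(L)$ be a graded Lie subalgebra with no non-zero identity, and let $n\ge1$. There is a linear map $r:\g\to\hh$, preserving degree and arity, such that the following hold in arities at most $n$.
\begin{enumerate}
\item We have $r[c,\partial+m_L]=[r(c),m]$ for every $c\in\g$ and every minimal $C_\infty$-structure $m$.
\item We have $r(\delta_L)=\delta$.
\item More generally, let $c\in\g$ and $\delta\in\hh$ have the same arity $k$ and the same degree, with $[\partial,c]=0$. Suppose that, for homogeneous $a_i\in sH$ and $x_i\in J$, the map induced by $c-\delta_L$ in homology sends $(a_1\otimes x_1,\ldots,a_k\otimes x_k)$ to an element whose filtration exceeds the cohomological degree of $\delta(a_1,\ldots,a_k)$. Then $r(c)=\delta$.
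\end{enumerate}
\end{theorem}

The map $r$ evaluates a cochain on the tensor provided by the next result. For a finite set $X$, we denote by $\LL(X)\subset T(X)$ the ungraded free Lie and free associative algebras. The adjoint action is $t\cdot u=t_{(1)}uS(t_{(2)})$, where $S$ is the antipode.

\begin{theorem}\label{t:tensor}
For every $d\ge2$, there are a finite set $X$ and a tensor
\[
t\otimes u_1\otimes\cdots\otimes u_d\in T(X)\otimes\LL(X)^{\otimes d}
\]
such that
\begin{enumerate}
\item $[u_i,u_j]=0$ whenever $|i-j|\ge2$,
\item $tu_i=0$ in $T(X)$ whenever $1<i<d$, and
\item $t\cdot[u_1,[u_2,\ldots,[u_{d-1},u_d]\ldots]]\neq0$ in $\LL(X)$.
\end{enumerate}
\end{theorem}

One should think of $u_i$ as the matrix unit $E_{i-1,i}$, and of $t$ as extracting the upper right entry of a triangular matrix. For $d\ge5$ no pure tensor can work, as commuting elements of $\LL(X)$ are proportional.

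\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:tensor}}

We start with an independence statement. For a word $w$ and $1\le l\le q$, define
\[
\mu_{l,w}:\LL(X)\otimes T(X)^{\otimes q}\longrightarrow T(X)^{\otimes q}\ ,\qquad u\otimes v_1\otimes\cdots\otimes v_q\longmapsto v_1\otimes\cdots\otimes uwv_l\otimes\cdots\otimes v_q\ .
\]

\begin{lemma}\label{l:independence}
Let $W$ be a finite set of words in a finite alphabet $X$. Fix $e\in X$, $w_0\in W$ and $1\le l_0\le q$. There are a finite alphabet $X'\supset X$ and a tensor $c\in\LL(X')\otimes T(X')^{\otimes q}$ such that
\begin{enumerate}
\item $\mu_{l,w}(c)=0$ for all $(l,w)\neq(l_0,w_0)$ with $w\in W$, and
\item $\mu_{l_0,w_0}(c)$ is non-zero and has its $l_0$th factor in $eT(X')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_n=X\sqcup\{a,x_1,\ldots,x_n\}$ and $U_n=T(X_n)$. Let $C_n$ be the cokernel of
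\[
\mu=(\mu_{l,w}):\LL(X_n)\otimes U_n^{\otimes q}\longrightarrow\bigoplus_{l,w}U_n^{\otimes q}\ .
\]
We will show that $C_n$ becomes negligible as $n$ grows.

\medskip

Grade everything by the number of occurrences of each letter, and shift the summand $(l,w)$ so that $\mu$ preserves the multidegree. Give positive weights $z_x$ of sum $1/2$ to the letters of $X_0$, and give the weight $2^{-n-1}$ to $x_n$. The \emph{mass} of a multigraded space is $|E|=\sum_\alpha z^\alpha\dim E_\alpha$. We write $z^w$ for the product of the weights of the letters of $w$. Cutting a word before its first letter $x_n$ gives
\[
U_n\cong U_{n-1}\otimes Z\ ,\qquad Z=\K\oplus x_nU_n\ ,\qquad|U_n|=2^{n+1}\ ,\qquad|Z|=2\ .
\]
The cokernel of the restriction of $\mu$ to $\LL(X_{n-1})\otimes U_n^{\otimes q}$ is therefore $C_{n-1}\otimes Z^{\otimes q}$, of mass $2^q|C_{n-1}|$. We now estimate the further relations given by the Lie elements $v\cdot x_n$, with $v\in U_{n-1}$.

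\medskip

Let $\pi_{l,w}:U_{n-1}^{\otimes q}\to C_{n-1}$ be induced by the inclusion of the summand $(l,w)$. For a word $b$, let $\nabla_b$ send $v$ to $v_{(1)}$ times the coefficient of $b$ in $S(v_{(2)})$, and let $\nabla_b^l$ be this operator acting on the $l$th factor. For the empty word it is the identity. Put
\[
D_{l,w}=\sum_{w=bw',\ w'\in W}\pi_{l,w'}\nabla^l_b\ .
\]
By induction on the length of $w$, the image of every $\pi_{l,w}$ lies in the sum of the images of these maps. Hence we can fix $(l,w)$ with $|\im D_{l,w}|\ge|C_{n-1}|/(q\,\#W)$. Choose a multigraded complement $E$ to the kernel of $D_{l,w}$.

\medskip

To $v_1\otimes\cdots\otimes v_q\in E$ and a word $\sigma$ in $X_{n-1}$, associate the class in $C_{n-1}\otimes Z^{\otimes q}$ of
\[
\mu\big((v_l\cdot x_n)\otimes v_1\otimes\cdots\otimes v_{l-1}\otimes a\sigma\otimes v_{l+1}\otimes\cdots\otimes v_q\big)\ .
\]
Keep only the terms whose $l$th factor in $Z^{\otimes q}$ begins with $x_nwa$. They come from the summands $(l,w')$, where the $l$th factor of the expression above is $v_{l(1)}x_nS(v_{l(2)})w'a\sigma$. As $w$ does not contain $a$, these terms are
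\[
D_{l,w}(v_1\otimes\cdots\otimes v_q)\otimes x_nwa\sigma\ ,
\]
together with terms in which $\sigma$ is replaced by a longer word. By considering the shortest $\sigma$, we see that $E\otimes U_{n-1}$ maps injectively to $C_{n-1}\otimes Z^{\otimes q}$. The image has mass $|\im D_{l,w}|\,z^wz_a/2$ and vanishes in $C_n$. Consequently
\[
|C_n|\le(2^q-\kappa)|C_{n-1}|
\]
for a constant $\kappa>0$ independent of $n$, and $|C_n|/|U_n|^q$ tends to $0$.

\medskip

The subspace of the summand $(l_0,w_0)$ whose $l_0$th factor lies in $eU_n$ has mass $z_e|U_n|^q/z^{w_0}$. For large $n$ it cannot inject into $C_n$, so it contains a non-zero element $\mu(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tensor}]
We choose the factors $u_i$ one after the other. For $1\le k\le d$, we construct a finite alphabet $X$ and a tensor
\[
t\otimes u_1\otimes\cdots\otimes u_{k-1}\otimes v_k\otimes\cdots\otimes v_d\ ,\qquad u_i\in\LL(X)\ ,\quad t,v_l\in T(X)\ ,
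\]
with the following properties.
\begin{enumerate}
\item[(a)] We have $tu_i=0$ for $2\le i<k$, and $[u_i,u_j]=0$ for $i+2\le j<k$. We have $u_iv_l=0$ for $i<k\le l$ with $i+2\le l$.
\item[(b)] For additional letters $y_l$, the following polynomial is non-zero:
\[
\Theta_k=tu_1\cdots u_{k-1}(v_k\cdot y_k)\cdots(v_{d-1}\cdot y_{d-1})v_d\ .
\]
\item[(c)] If $k\ge2$, there are $X^-\subset X$ and distinct letters $e_0^-,e_1^-\in X\setminus X^-$ such that
\[
t\in T(X)e_0^-T(X^-)\ ,\qquad tu_1\cdots u_{k-1}\in T(X)e_1^-T(X^-)\ ,\qquad v_k\in T(X^-)\ .
\]
\end{enumerate}
For $k=1$, take all the factors equal to $1$. Suppose that the tensor is given for some $k<d$. Expand $\Theta_k=\sum_wwy_k\Theta^w$ over the words $w$ in $X$, and choose $w_0$ with $\Theta^{w_0}\neq0$. If $k\ge2$, then $w_0\in T(X)e_1^-T(X^-)$ by (c), so that
\begin{equation}\label{e:separate}
w_0\text{ does not occur in the factor }tv_{k(1)}\ .
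\end{equation}
Let $\ell$ bound the total word length of the tensor, and add two letters $e_0,e_1$. Apply Lemma~\ref{l:independence} with $q=d-k$, $l_0=1$ and $e=e_1$, and then apply the antipode to the first associative factor, which reverses products. With the reverse of $e_0w_0$ as distinguished word, this gives an alphabet $X'$ and a tensor $t'\otimes u'\otimes v'_{k+2}\otimes\cdots\otimes v'_d$, where $u'\in\LL(X')$, such that for all words $w$ in $X$ of length at most $\ell$:
\begin{enumerate}
\item[(i)] $u'wv'_l=0$ for $l\ge k+2$;
\item[(ii)] $t'e_0wu'=0$ if $w\neq w_0$;
\item[(iii)] with $\zeta=t'e_0w_0u'$, the tensor $\zeta\otimes v'_{k+2}\otimes\cdots\otimes v'_d$ is non-zero, and $\zeta\in T(X')e_1$.
\end{enumerate}
The new tensor is
\[
t'e_0t\otimes u_1\otimes\cdots\otimes u_{k-1}\otimes u_k\otimes v_{k+1}\otimes v_{k+2}v'_{k+2}\otimes\cdots\otimes v_dv'_d\ ,\qquad u_k=v_k\cdot u'=v_{k(1)}u'S(v_{k(2)})\ .
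\]
The old relations in (a) persist, and $[u_i,u_k]=(u_iv_k)\cdot u'=0$ for $i\le k-2$. Next, $u_kv_lv'_l=0$ for $l\ge k+2$ by (i). If $k\ge2$, then $t'e_0tu_k=0$ by (ii) and \eqref{e:separate}. This proves (a). By (ii) and (iii), the product $t'e_0tu_1\cdots u_k$ lies in $T(X')e_1T(X)$. This gives (c), with $X$ in the role of $X^-$.

\medskip

For (b), write $\Theta^{w_0}=\lambda_{k+1}y_{k+1}\lambda_{k+2}\cdots y_{d-1}\lambda_d$ for a non-zero tensor $\lambda_{k+1}\otimes\cdots\otimes\lambda_d$. By (ii), we obtain $\Theta_{k+1}$ from $\Theta^{w_0}$ by multiplying on the left by $\zeta$, replacing $y_l$ by $v'_l\cdot y_l$ for $l\ge k+2$, and multiplying on the right by $v'_d$ if $d\ge k+2$. Grade a word by the number of pairs formed by a letter of $X'$ and a letter $y_l$ to its right. Then $v\cdot y_l$ is $vy_l$ plus terms of lower grade, for every word $v$. Identify the polynomials under consideration with the elements of the graded ring $T(X')^{\mathrm{op}}\otimes T(X')^{\otimes(d-k-1)}$. The top component of $\Theta_{k+1}$ is then the product of the top components of
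\[
\lambda_{k+1}\otimes\cdots\otimes\lambda_d\qquad\text{and}\qquad\zeta\otimes v'_{k+2}\otimes\cdots\otimes v'_d\ .
\]
This ring is a domain, as one sees on leading monomials. Hence $\Theta_{k+1}\neq0$.

\medskip

When $k=d$, add a letter $y$ and put $u_d=v_d\cdot y$. Statements (1) and (2) follow from (a). The element in (3) is $\Theta_d\cdot y$, which is non-zero by (b).
\end{proof}

\subsection{Proof of Theorem~\ref{t:retraction}}

We will need to average over increasing sequences, compatibly with taking subsequences.

\begin{lemma}\label{l:average}
For every $n$, there are a finite totally ordered set $D$ and integral linear combinations $\nu_j$ of strictly increasing $j$-tuples in $D$, for $0\le j\le n$, with the following properties. The element $\nu_0$ is the empty tuple, and deleting the $i$th entry sends $\nu_j$ to $\nu_{j-1}$ for all $1\le i\le j$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Given a solution for $n$, consider the ordered sum $D\sqcup\{*\}\sqcup D$. For $1\le j\le n+1$, put
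\[
\nu'_j=\sum_{\substack{a+b=j-1\\a,b\ge0}}(\nu_a,*,\nu_b)-\sum_{\substack{a+b=j\\a,b\ge1}}(\nu_a,\nu_b)\ ,
\]
with $\nu_a$ in the first copy of $D$ and $\nu_b$ in the second. Then $\nu'_1=(*)$. For $j\ge2$, deleting the $i$th entry sends each sum to the corresponding sum for $j-1$, plus the term $(\nu_{i-1},\nu_{j-i})$. The two extra terms cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:retraction}]
Choose $d\ge2$ such that $\{0,\ldots,d\}$ carries elements $\nu_0,\ldots,\nu_{n+1}$ as in Lemma~\ref{l:average}, and take the tensor of Theorem~\ref{t:tensor}. For a non-empty interval $I=(i,j]=\{i+1,\ldots,j\}$, put $u_I=[u_{i+1},[\ldots,u_j]]$. Let $I'$ be an interval to the right of $I$. By the Jacobi identity,
\begin{equation}\label{e:inputs}
[u_I,u_{I'}]=u_{I\cup I'}\ \text{ if $I\cup I'$ is an interval}\ ,\qquad[u_I,u_{I'}]=0\ \text{ otherwise.}
\end{equation}

We first move the tensor to $L$. Take a non-zero multihomogeneous component of $f=t\cdot u_{(0,d]}$. Its full linearization is not an identity of $J$, so it is non-zero in homology on some homogeneous cycles $y_1,\ldots,y_b$ representing classes of $J$. Let $B$ be the free graded commutative algebra on generators $\epsilon_i$ of degrees $-|y_i|$. Send each $x\in X$ to $\sum\epsilon_i\otimes y_i$, summed over the variables which linearize $x$. This maps $\LL(X)$ to the cycles of degree $0$ of $B\otimes L$, and the coefficient of $\epsilon_1\cdots\epsilon_b$ in $f$ is not a boundary. Thus there is a linear form $p:B\otimes L\to\K$ of degree $0$ which vanishes on boundaries and satisfies $p(f)=1$. We extend all cochains $B$-multilinearly.

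\medskip

For $I=(i,j]$, consider the expression
\[
P_I=p\circ(t\cdot-)\circ\ad u_1\cdots\ad u_i\circ(-\ad u_d)\cdots(-\ad u_{j+1})\ .
\]
By \eqref{e:inputs} we have $P_I(u_I)=1$. We claim that, for a non-empty interval $I'\subsetneq I$,
\begin{equation}\label{e:outputs}
P_I\circ\ad u_{I'}=\begin{cases}P_{I\setminus I'}&\text{if $I'$ is an initial segment of $I$,}\\-P_{I\setminus I'}&\text{if $I'$ is a final segment of $I$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Suppose first that $I'=\{l\}$. The first two cases follow from the commutation relations. In the third case, $u_l$ commutes with all the $u$'s occurring in $P_I$, and $tu_l=0$. For a general $I'$, expand $\ad u_{I'}$ into monomials. Only the increasing monomial survives in the first case, only the decreasing one in the second, and none in the third. The coefficients of these two monomials are $1$ and $(-1)^{\#I'-1}$, which proves \eqref{e:outputs}.

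\medskip

Let $\mathbf i=(i_0<\cdots<i_k)$ be a tuple in $\{0,\ldots,d\}$, and put $I_j=(i_{j-1},i_j]$. For $c\in\g$, define a Hochschild cochain of arity $k$ by
\[
r_{\mathbf i}(c)(a_1,\ldots,a_k)=(1\otimes P_{(i_0,i_k]})\,c(a_1\otimes u_{I_1},\ldots,a_k\otimes u_{I_k})\ .
\]
Every factor of the tensor occurs exactly once in this formula. The arguments lie in $B\otimes sV$, by the assumption on the degrees of $J$.

\medskip

The bracket of $\g$ is the commutator of the product $\circ$ which applies one cochain to a non-empty subset $E\subset\{1,\ldots,k\}$ of the arguments and inserts the result in the other. By \eqref{e:inputs}, the value of $\delta_L$ on the arguments indexed by $E$ is zero unless $E=\{e,\ldots,e'\}$ is an interval. In that case it is $\delta(a_e,\ldots,a_{e'})\otimes u_{(i_{e-1},i_{e'}]}$. Therefore
\[
r_{\mathbf i}(c\circ\delta_L)(a_1,\ldots,a_k)=\sum_{e\le e'}\pm\,r_{(i_0,\ldots,i_{e-1},i_{e'},\ldots,i_k)}(c)\big(a_1,\ldots,\delta(a_e,\ldots,a_{e'}),\ldots,a_k\big)\ .
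\]
For $\delta_L\circ c$, let $z$ be the factor in $B\otimes L$ of the value of $c$ on the arguments indexed by $E$. We must apply $P_{(i_0,i_k]}$ to a multilinear Lie polynomial in $z$ and the $u_{I_j}$ with $j\notin E$. Write it as a combination of terms $\ad u_{I_{j_1}}\cdots\ad u_{I_{j_l}}(z)$, and use \eqref{e:outputs}. The result is zero unless $E=\{e,\ldots,e'\}$ is an interval. In that case it is $P_{(i_{e-1},i_{e'}]}(z)$ times the coefficient of the associative monomial $u_{I_1}\cdots u_{I_{e-1}}zu_{I_{e'+1}}\cdots u_{I_k}$. Hence
\[
r_{\mathbf i}(\delta_L\circ c)(a_1,\ldots,a_k)=\sum_{e\le e'}\pm\,\delta\big(a_1,\ldots,r_{(i_{e-1},\ldots,i_{e'})}(c)(a_e,\ldots,a_{e'}),\ldots,a_k\big)\ .
\]
Only elements of degree $0$ of $B\otimes L$ contribute to these formulas, so the signs are those of the Gerstenhaber product in $\fc$. Moreover $r_{\mathbf i}[c,\partial]=0$, since the $u$'s are cycles and $p$ vanishes on boundaries.

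\medskip

Extend $r_{\mathbf i}$ linearly in $\mathbf i$. Define $r$ as $\pi\, r_{\nu_{k+1}}$ in arity $k\le n$, and as zero in higher arities. Deleting any fixed set of entries sends $\nu_{k+1}$ to the element $\nu_j$ of the right length. So the two formulas above and Lemma~\ref{l:barr} give (1). We have $r_{\mathbf i}(\delta_L)=\delta$ in arity $k$, and the coefficients of $\nu_{k+1}$ add up to $1$, which gives (2). Finally, if $[\partial,c]=0$, then $r_{\mathbf i}(c)$ only depends on the map induced by $c$ in homology, evaluated on $sH\otimes J$. Under the assumption of (3), the class of $(c-\delta_L)(a_1\otimes u_{I_1},\ldots,a_k\otimes u_{I_k})$ has its factor in $B\otimes H_*(L)$ in strictly positive degrees. It is therefore killed by $P_{(i_0,i_k]}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:identities}}\label{ss:identities}

We use the following theorem of Grishkov and Razmyslov \cite{Gri88,Raz94}: if $T$ is a non-zero ideal of the operad $\Lie$, then
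\[
C(z)=\sum_{k\ge1}\dim\big(\Lie(k)/T(k)\big)\frac{z^k}{k!}
\]
is an entire function. The last step of the proof is a depth argument of the kind introduced in \cite{FHJLT88}.

\begin{proof}[Proof of Proposition~\ref{p:identities}]
Let $n$ be the depth of $\fl$. Let $T(k)$ consist of the elements of $\Lie(k)$ which are identities of $\fl_{\ge N}$ for some $N$. Define $T^{\mathrm{ev}}(k)\supset T(k)$ in the same way, but testing only on tuples of homogeneous elements of even total degree. In any bounded range of arities, a single large $N$ works for all these elements. Suppose that $T\neq0$. Then $C$ is entire, and so is the analogous series $f$ of the quotients $\Lie(k)/T^{\mathrm{ev}}(k)$.

\medskip

The odd elements of $\fl_{\ge N}$ which commute with all its odd elements form an abelian ideal, which is zero for large $N$ by Lemma~\ref{l:tails}. Thus, if both $\lambda\in\Lie(k)$ and $[\lambda,y_{k+1}]$ lie in $T^{\mathrm{ev}}$, then $\lambda\in T$. This gives $C\le f+f'$ coefficientwise. In particular $f\neq0$, so $f(z)\to\infty$ as $z\to+\infty$.

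\medskip

A smooth increasing function $F\ge1$ on $[0,\infty)$ satisfies $F'\le F^2$ outside a set of finite measure, because $\int F'/F^2\le1$. Apply this to $1+f$ and to $1+f+f'$. It follows that $C'\le f'+f''$ is bounded by a polynomial in $f$ outside a set of finite measure. Hence, for some $k\ge1$,
\begin{equation}\label{e:coefficient}
\text{the coefficient of $z^k$ in $e^f$ exceeds that in }\sum_{j=0}^n(C')^j\ .
\end{equation}
Fix $N$ such that $T$ vanishes on $\fe=\fl_{\ge N}$ in arities at most $k+1$.

\medskip

For every non-empty $E\subset\{1,\ldots,k\}$, choose a complement $Q(E)$ to $T^{\mathrm{ev}}(E)$ in $\Lie(E)$. By the Poincar\'e--Birkhoff--Witt theorem, symmetrized products embed
\[
Q=\bigoplus_{\{E_1,\ldots,E_j\}}Q(E_1)\otimes\cdots\otimes Q(E_j)
\]
in $\Ass(k)$, where the sum runs over the partitions of $\{1,\ldots,k\}$. The dimension of $Q$ is counted by $e^f$. On the other hand, the adjoint action of $\Ass(i)$ on $\fe$ factors through $\Lie(i+1)/T(i+1)$ for $i\le k$, and these spaces are counted by $C'$. By means of the iterated coproduct, the action of $\Ass(k)$ on $\fe^{\otimes j}$ factors through a space counted by $(C')^j$. So \eqref{e:coefficient} provides a non-zero $g\in Q$ all of whose values $g(y_1,\ldots,y_k)\in U\fe$ annihilate $\fe^{\otimes j}$ for $0\le j\le n$.

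\medskip

We now choose good values of $g$. Take a partition $\{E_1,\ldots,E_j\}$ on which $g$ has a non-zero component, with $j$ maximal. Evaluation on tuples of even total degree separates the elements of $Q(E_i)$, even if the entries are required to have arbitrarily high degrees. We can therefore choose the arguments block after block, each of degree greater than the sum of the degrees used in the earlier blocks, so that this component takes a non-zero value in $\fe_{d_1}\otimes\cdots\otimes\fe_{d_j}$ with all $d_i$ even. No other partition into $j$ blocks produces the degrees $d_1,\ldots,d_j$. Thus the symbol of $g(y_1,\ldots,y_k)$ in $\Sym^j(\fe)$ is non-zero modulo the odd variables. Repeating this in ever higher degrees, we obtain values $g_0,\ldots,g_n$ of even degree whose symbols, modulo the odd variables, are non-constant polynomials in disjoint sets of variables.

\medskip

Let $\fk=\fe_{>M}$, with $M$ greater than the degrees of the $g_i$, and let $\Lambda=\fe/\fk$. The symbols of the $g_i$ form a regular sequence in $\operatorname{gr}U\Lambda=\Sym(\Lambda)$, as one sees by filtering by powers of the ideal of odd variables. For $q\le n$, the $\Lambda$-module $H_q(\fk)$ is a subquotient of $\fe^{\otimes q}$, so it is annihilated by the $g_i$. Let $R$ be a finitely generated submodule of it, with a good filtration. Then $\operatorname{gr}R$ is annihilated by a regular sequence of length $n+1$. Therefore $\Ext^p_{\Sym(\Lambda)}(\operatorname{gr}R,\Sym(\Lambda))=0$ for $p\le n$, and so $\Ext^p_{U\Lambda}(R,U\Lambda)=0$. Taking graded duals and the union over $R$, we get
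\[
\Tor_p^{U\Lambda}\big((U\Lambda)^\vee,H_q(\fk)\big)=0\qquad\text{for }p,q\le n\ .
\]
By the Hochschild--Serre spectral sequence, $H_{\le n}(\fe;(U\Lambda)^\vee)=0$. The successive quotients of the powers of the ideal $\fk\,U\fe$ are free $U\Lambda$-modules. Dually, $(U\fe)^\vee$ has an exhaustive increasing filtration whose quotients are sums of shifts of $(U\Lambda)^\vee$. Hence $H_{\le n}(\fe;(U\fe)^\vee)=0$. This says that $\fe$ has depth greater than $n$, contradicting (D2).
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}

We first normalize the given equivalence in homology. This is a variant of the centroid argument used to study automorphisms of Lie algebras after extension of scalars; compare \cite{BGS20}. Write $H=H^*(A)$, $H'=H^*(A')$ and $\fl=H_*(L)$, and let $h$ bound the cohomological degrees of $H$ and $H'$.

\begin{lemma}\label{l:linear}
Let $\K$ and $\fl$ be as in Theorem~\ref{t:main}. Let $\psi:(H\otimes\fl)_{\ge N}\to(H'\otimes\fl)_{\ge N}$ be an isomorphism of graded Lie algebras with $\psi(1\otimes x)\in1\otimes x+H'^{>0}\otimes\fl$ for all $x\in\fl_{\ge N}$. After increasing $N$, the maps $\psi$ and $\psi^{-1}$ preserve the filtrations, and there are an isomorphism of algebras $\theta:H\to H'$ and an infinite dimensional subalgebra $J\subset\fl_{>N+h}$ of finite depth such that
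\[
\psi(a\otimes x)\in\theta(a)\otimes x+H'^{>i}\otimes\fl\qquad\text{for }a\in H^i,\ x\in J\ .
\]
\end{lemma}

\begin{proof}
Write $\psi=\sum_w\psi^w$, where $\psi^w$ raises the cohomological degree of the first factor by $w$. Let $w$ be minimal such that $\psi^w$ is non-zero in infinitely many degrees. Then $w\le0$. Increase $N$ so that the lower components vanish and so that Lemma~\ref{l:tails} applies over $\overline\K$. Put $\fe=\fl_{>N+h}$.

\medskip

By minimality, $\psi^w$ commutes with $\ad(1\otimes x)$ for $x\in\fe$. Its matrix coefficients in homogeneous bases of $H$ and $H'$ are therefore maps $\gamma:\fe\to\fl$ of degree $w$ with
\[
\gamma[x,y]=\pm[x,\gamma y]=\pm[\gamma x,y]\ .
\]
For any such map, $\ker\gamma$ and $\fe\cap\im\gamma$ are commuting ideals of $\fe$. Their intersection is abelian, so
\begin{equation}\label{e:kerim}
\ker\gamma\cap\im\gamma=0\ .
\end{equation}
Suppose that $w<0$, and choose $\gamma$ such that $I=\fe\cap\im\gamma$ is non-zero. By \eqref{e:kerim}, $\gamma$ embeds $I_j$ in $I_{j+w}$ for large $j$, so the numbers $\dim I_j$ are bounded. But $I$ has finite depth and is not solvable, which contradicts (D3). Hence $w=0$, and $\psi$ preserves the filtrations. It follows that $\psi^{-1}$ satisfies the hypothesis of the lemma as well, so after increasing $N$ again it also preserves the filtrations. Thus $\psi^0=\operatorname{gr}\psi$ is an isomorphism of Lie algebras.

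\medskip

The coefficients of $\psi^0$ are endomorphisms of $\fe$ of degree $0$. We have $\gamma\gamma'[x,y]=[\gamma'x,\gamma y]=\gamma'\gamma[x,y]$, so the commutator of two of them has central image and is zero. They are diagonalizable over $\overline\K$, by \eqref{e:kerim} applied to $\gamma$ minus a scalar. So $\fe\otimes\overline\K$ is the direct sum of their joint eigenspaces, which are ideals. If $\K=\overline\K$, let $J$ be a non-zero joint eigenspace. If $\fl$ is irreducible, we can choose $N$ so that there is only one; the $\gamma$ are then scalars in $\K$, and we let $J=\fe$. In both cases, $J$ has finite depth and is not solvable, hence it is infinite dimensional. On $H\otimes J$ we have $\psi^0=\theta\otimes1$ for a linear map $\theta$. This map is bijective because $\psi^0$ is, and it is multiplicative because $[J,J]\neq0$.
\end{proof}

It remains to adapt the gauge argument of \cite{CPRW24}. Our $\infty$-isomorphism will not be an isotopy, and we get around this by using its Jordan decomposition.

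\begin{proof}[Proof of Theorem~\ref{t:main}]
We first reduce to $L'=L$. The unit of $A$, the given equivalence and the augmentation of $A'$ define a morphism
\[
g:\tau_NL\longrightarrow\tau_N(A\otimes L)\simeq\tau_N(A'\otimes L')\longrightarrow\tau_NL'
\]
in the homotopy category. In homology, the augmentations are surjective with nilpotent kernels and are split by the units. So $g$ induces an isomorphism modulo the radicals. By (D2), it is an isomorphism in homology in all high degrees. After increasing $N$, the morphism $\tau_N(A'\otimes g)$ is an equivalence. Composing with its inverse, we obtain an equivalence $\tau_N(A\otimes L)\simeq\tau_N(A'\otimes L)$ whose map $\psi$ in homology satisfies the hypothesis of Lemma~\ref{l:linear}.

\medskip

Take $N$, $\theta$ and $J$ from that lemma, and identify $H'$ with $H$ through $\theta$. Minimal models of $A$ and $A'$ are now two $C_\infty$-structures $m,m'$ on $H$ with $m_2=m'_2$. By \eqref{e:transfer}, there is an $\infty$-quasi-isomorphism
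\[
\Phi:(V,\partial+m_L)\rightsquigarrow(V,\partial+m'_L)
\]
inducing $\psi$. We can take $\Phi$ to be an $\infty$-isomorphism. Indeed, each side is $\infty$-isomorphic to the sum of a minimal algebra and an acyclic complex \cite[Sect.~10.4]{LV12}, and the two acyclic complexes have the same finite dimension in every degree. Thus $\Phi$ is an automorphism of the coalgebra $\Sym^{\ge1}(sV)$, and
\begin{equation}\label{e:Ad}
(\Ad\Phi-1)(\partial+m_L)=\delta_L\ ,\qquad\text{where }\delta=m'-m\ .
\end{equation}

Suppose that $\delta$ vanishes in arities below $n$, with $n\ge3$. We will remove $\delta_n$ by an isotopy. By Proposition~\ref{p:identities}, we may take the map $r$ of Theorem~\ref{t:retraction} for $J$ and $n$. All the powers of $\psi$ and $\psi^{-1}$ preserve the filtration, and are the identity on $H\otimes J$ modulo higher filtration. The coderivation $(\Ad\Phi)^j\delta_L$ vanishes in arities below $n$, and in arity $n$ it is $\Phi_1^j(\delta_n)_L(\Phi_1^{-j})^{\otimes n}$. So Theorem~\ref{t:retraction}(3) gives
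\begin{equation}\label{e:powers}
r(\Phi_1^j)=\mathrm{id}\ ,\qquad r\big((\Ad\Phi)^j\delta_L\big)=\delta_n\qquad\text{for all }j\ge0\ .
\end{equation}
Here and below, equations in $\hh$ are understood in arities at most $n$.

\medskip

The coalgebra $\Sym^{\ge1}(sV)$ is finite dimensional in each degree. The unipotent part of $\Phi$ is therefore defined, it is again a coalgebra automorphism, and its logarithm is a coderivation $c\in\g$ of degree $0$. By its construction, $r$ only involves a bounded range of degrees. In such a range, Jordan decomposition provides polynomials $F$ and $G$ with
\[
c=F(\Phi)\ ,\quad F(1)=0\ ,\qquad\ad c=G(\Ad\Phi)(\Ad\Phi-1)\ ,\quad G(1)=1\ .
\]
Put $u=r(c)$. By \eqref{e:powers}, its term of arity $1$ is $F(1)\,\mathrm{id}=0$. By Theorem~\ref{t:retraction}(1), \eqref{e:Ad} and \eqref{e:powers},
\[
[u,m]=r[c,\partial+m_L]=r\big(G(\Ad\Phi)\delta_L\big)=G(1)\delta_n=\delta_n\ .
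\]
Since $\ad u$ raises the arity, $e^{\ad u}m$ agrees with $m'$ in arities at most $n$. Replace $m$ by $e^{\ad u}m$ and $\Phi$ by $\Phi e^{-u_L}$. This does not change $\psi$, so we can repeat the argument with $n+1$.

\medskip

Consequently, for every $n$, the set $Z_n$ of isotopies truncated at arity $n$ which carry the original $m$ to $m'$ in arities at most $n$ is non-empty. It is a torsor under the $\K$-points of a unipotent algebraic group $G_n$, the stabilizer of $m$. The images of the groups $G_{n'}(\K)$ in $G_n(\K)$, for $n'\ge n$, are the exponentials of a decreasing sequence of finite dimensional Lie algebras, so they stabilize. The tower $(Z_n)$ thus satisfies the Mittag-Leffler condition, and its limit is non-empty. Hence $m$ and $m'$ are isotopic.

\medskip

By \cite[Sect.~11.4]{LV12}, the algebras $A$ and $A'$ are joined by a zig-zag of quasi-isomorphisms of non-unital commutative dg algebras. Adjoining units gives $\K\times A\simeq\K\times A'$, with the idempotent classes $(0,1)$ corresponding to each other. Inverting these classes gives $A\simeq A'$ as unital algebras.
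\end{proof}

\appendix

\section{A counterexample over the rational numbers}\label{s:example}

We show that the irreducibility assumption cannot be removed from Corollary~\ref{c:spaces}(2).

\medskip

Let $F$ be the free Lie algebra over $\Q$ on two generators of degree $2$. Regard $L=\Q(\sqrt{-1})\otimes F$ as a Lie algebra over $\Q$, with zero differential. Its complexification is the product of two copies of $F\otimes\CC$, so its Chevalley--Eilenberg cohomology is finite dimensional. Hence $L$ is a model for a simply connected finite complex $Y$. This complex is rationally hyperbolic, and it has the $\CC$-homotopy type of $(S^3\vee S^3)^2$.

\medskip

Take $K=\CC P^2\#\CC P^2$ and $K'=S^2\times S^2$. Both spaces are formal. Their rational cohomology algebras $H$ and $H'$ are not isomorphic, since only $H'$ has a non-zero class of degree $2$ with zero square. However, the two intersection forms become equivalent over $\Q(\sqrt{-1})$. Therefore
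\[
H\otimes L=\big(H\otimes\Q(\sqrt{-1})\big)\otimes F\cong\big(H'\otimes\Q(\sqrt{-1})\big)\otimes F=H'\otimes L
\]
as Lie algebras over $\Q$. So $\Map(K,Y)$ and $\Map(K',Y)$ are rationally equivalent, while $K$ and $K'$ are not.

\end{document}
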